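\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hD}{\widehat\Delta}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Adapted Wasserstein Barycenters beyond Gaussian Processes]{Adapted Wasserstein Barycenters beyond Gaussian Processes: Uniqueness and Triangular Maps}
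\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Agueh--Carlier theorem for adapted Wasserstein barycenters of nonlinear, non-Gaussian processes in $\R^d$. For Markov inputs, let $\kappa$ be a transport Lipschitz constant of the transition kernels, and let $B$ be a scale-invariant constant formed from their Fisher information and variance. If $\kappa^2B\le 1/60$, then for every time horizon the barycenter is unique, naturally filtered and absolutely continuous, and an optimal triangular map carries it to each input. For two inputs this is a Brenier theorem for the adapted Wasserstein distance under an explicit hypothesis. The criterion is sharp up to the numerical constant: uniqueness can fail with $\kappa$ arbitrarily small and $\kappa^2B\le200$.

\noindent
We also prove uniqueness for processes with arbitrary memory that are close to a regular linear model, which may itself be strongly dependent. Both results rest on a bound for the mixed second differences of a multi-marginal transport cost as a function of its marginals. The bound requires no regularity theory for optimal maps.
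\end{abstract}
\maketitle

\section{Introduction and main results}

Much of quadratic optimal transport rests on two theorems. By Brenier's theorem \cite{Br}, the optimal coupling from an absolutely continuous measure is unique and is induced by a map. By the theorem of Agueh and Carlier \cite{AC}, which is closely tied to the multi-marginal theorem of Gangbo and \'Swi\c ech \cite{GS}, one absolutely continuous input makes the Wasserstein barycenter unique, and the barycenter is transported to each input by a map.

For stochastic processes, couplings have to respect the flow of information. This leads to the adapted Wasserstein distance \cite{Ru,BBLZ,BBP} and to the adapted barycenters of Acciaio, Kr\v sek and Pammer \cite{AKP}, who proved their existence. In this geometry both classical theorems fail. Gunasingam, Mattesini, Wiesel and Wong \cite{GMWW} solved the barycenter problem for Gaussian inputs. They found nondegenerate inputs with several barycenters, and inputs whose barycenters need more noise than any one input carries \cite[Examples 3.7 and 3.10]{GMWW}. Their first open question asks for uniqueness and a structural description beyond the Gaussian case, in particular for Markov processes.

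Few criteria are available even for two inputs. In dimension one, the Knothe--Rosenblatt coupling is optimal under stochastic monotonicity \cite{Ru,BBLZ}. Gaussian problems reduce to matrix computations \cite{GW,ABGHP}. Beiglb\"ock, Pammer and Schrott \cite{BPS} proved a Brenier theorem on iterated Wasserstein spaces (see also Pinzi and Savar\'e \cite{PS}) and deduced that the optimal bicausal coupling is unique and bi-triangular for a comeager set of pairs of laws. A category statement does not decide the question for a given model. To the best of our knowledge, for $d\ge2$ no explicit criterion was known that covers two nonlinear autoregressions.

In this paper we give such a criterion, for any number of inputs. It is a weak dependence condition in the spirit of Dobrushin \cite{Do}, and it does not deteriorate with the time horizon.

The difficulty is the following. Dynamic programming produces one-step transport problems whose cost is the quadratic cost plus the optimal value of the later steps. The classical argument applies if the mixed second derivatives of this value are small. But the value is itself an optimal transport cost, for a cost function that is neither smooth nor explicit, so we have no pointwise control of the optimal maps. We avoid the maps by regularizing with entropy. Mixed differences are then controlled by conditional variances of the entropic plan, and an integration by parts bounds these variances uniformly in the regularization.

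Several ingredients come from earlier work. Averaging monotonicity inequalities over bipartitions of the marginals is an idea of Pass \cite{Pa}. Hessians of entropic potentials are used as conditional covariances in \cite{CP}, and Fisher information governs the small-noise expansion in \cite{CT}. Carlier, Chizat and Laborde \cite{CCL} proved that the entropic cost is smooth under displacements of the marginals, with constants that blow up as the regularization vanishes. We need a bound that survives this limit and can be iterated in time.

\subsection{Statement of the main results}
Fix $T\ge2$, $d\ge1$, $K\ge2$ and weights $\lambda_k>0$ with sum one. The inputs $X^1,\dots,X^K$ are square-integrable $\R^d$-valued processes on $\{1,\dots,T\}$, and $\bX^k$ denotes $X^k$ with its natural filtration. A \emph{barycenter} is a minimizer of
\begin{equation}\label{eq:bar}
\inf_{\bY\in\FP_2}\ \sum_{k=1}^K\lambda_k\AW_2^2(\bX^k,\bY),
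\end{equation}
where $\FP_2$ is the space of all filtered processes; see Section~\ref{sec:prelim}.

We state the hypothesis for square-integrable processes $Z^1,\dots,Z^K$, which in the first theorem are $Z^k=\lambda_kX^k$. Let $\mu^k_t(\cdot|x)$ be the law of $Z^k_t$ given the past $x\in\R^{(t-1)d}$. For a random vector, $\|\cdot\|$ is the $L^2$ norm.

\begin{assumption}\label{ass}
The law of $Z^1_1$ is absolutely continuous. There are nonnegative constants $\kappa_{t,s}$ $(s<t)$, $J^k_t$ and $\sigma^k_t$ with the following property. For every $k$, $t\ge2$ and $x$ there is a random pair $(Z,\ell)$, with $Z\sim\mu^k_t(\cdot|x)$, $\ell\ge1$ and $\E\ell^6$ bounded uniformly in $x$, such that:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item for every $x'$ there is $Z'\sim\mu_t^k(\cdot|x')$, possibly on a larger space, with
\[
|Z'-Z|\le\ell\sum_{s<t}\kappa_{t,s}|x'_s-x_s|;
\]
\item $\|Z-\E Z\|\le\sigma^k_t$, and $|\E[\ell^2\dv G(Z)]|\le J^k_t\|G(Z)\|$ for all $G\in C_c^\infty(\R^d;\R^d)$.
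\end{enumerate}
We set
\[
B:=\max_{t\ge2}\ \Big(\max_kJ^k_t\Big)\sum_{k=1}^K\sigma^k_t .
\]
\end{assumption}

For $\ell\equiv1$, (A1) says that the kernels are Lipschitz for the $\infty$-Wasserstein distance, and $(J_t^k)^2$ is a bound on their Fisher information. The weight $\ell$ allows state-dependent volatility with unbounded noise. For equal weights and $X^k_t=f_k(X^k_{t-1})+\xi_t$ with standard Gaussian noise, $B=Kd$.

\begin{theorem}[Markov inputs]\label{thm:markov}
Suppose that $Z^k=\lambda_kX^k$ satisfy Assumption~\ref{ass} with $\kappa_{t,t-1}=\kappa$ and $\kappa_{t,s}=0$ for $s<t-1$. If
\begin{equation}\label{eq:cond}
\kappa^2B\le\frac1{60},
\end{equation}
then the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The barycenter is unique in $\FP_2$, and the inputs have a unique optimal multicausal coupling $\pi^\star$. Under $\pi^\star$, all inputs are adapted functions of $X^1$, and also of any other input with absolutely continuous initial law.
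\item The barycenter is the process $Y=\sum_k\lambda_kX^k$ under $\pi^\star$ with its natural filtration, and its law on $\R^{Td}$ is absolutely continuous. There are triangular maps $\Phi^k$ with
\[
X^k_t=\Phi^k_t(Y_1,\dots,Y_t),
\]
and $\Phi^k$ induces the only optimal bicausal coupling of $Y$ and $X^k$.
\item Given the past, $X^k_t$ is almost surely a $(\sqrt2/\lambda_k)$-Lipschitz function of $Y_t$. If the conditional density of $X^k_t$ is at most $A$, then that of $Y_t$ is at most $(\sqrt2/\lambda_k)^dA$.
\end{enumerate}
\end{theorem}

For $K=2$, multicausal couplings are bicausal couplings, and (i) has the following consequence.

\begin{corollary}[Adapted Brenier theorem]
Let two Markov chains with absolutely continuous initial laws satisfy Assumption~\ref{ass} and \eqref{eq:cond}, with $\kappa_{t,s}$ as in Theorem~\ref{thm:markov}. Then their $\AW_2$-optimal coupling is unique. It is induced by a triangular map with an almost sure triangular inverse.
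\end{corollary}

The form of \eqref{eq:cond} cannot be improved. In particular, smallness of $\kappa$ alone is not enough, and the exponent $2$ cannot be raised.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $T=K=2$, $d=3$ and $\lambda_1=\lambda_2=1/2$. For every $\kappa\in(0,1]$ there are inputs with smooth densities that satisfy Assumption~\ref{ass} with $\kappa_{2,1}=\kappa$ and $\kappa^2B\le200$, and that have a continuum of barycenters with distinct laws.
\end{theorem}

The last result allows arbitrary memory and strong linear dependence. As in \cite{GMWW}, let $L^k\in\R^{Td\times Td}$ be block lower triangular with block columns $L^k_{\cdot,t}$; we assume that the diagonal blocks are invertible. Let $C_{s,t}$ be the $Kd\times Kd$ matrix with blocks $C^{k,l}_{s,t}=(L^k_{\cdot,s})^\intercal L^l_{\cdot,t}$, and put
\[
\delta:=\max_t\big\|\big((C^{k,l}_{t,t}-I_d)\mathbf 1_{k\ne l}\big)_{k,l}\big\|_\op,
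\qquad
g:=\big\|\big(\|C_{s,t}\|_\op\mathbf 1_{s<t}\big)_{s,t}\big\|_\op .
\]

\begin{theorem}[Inputs with memory]\label{thm:memory}
Let $\lambda_kX^k=L^kZ^k$, where the $Z^k$ satisfy Assumption~\ref{ass}. Let $\kappa$ be the operator norm of the strictly lower triangular matrix $(\kappa_{t,s})$. If
\begin{equation}\label{eq:cond2}
60\,KB\,\big(\delta+\kappa+2\sqrt B\,g\kappa\big)\le1,
\end{equation}
then conclusion \textup{(i)} of Theorem~\ref{thm:markov} holds. If moreover $L^1_{t,t}=\dots=L^K_{t,t}$ for all $t$, then \textup{(ii)} holds as well.
\end{theorem}

One can normalize to $\delta=0$ for any common linear filter, and for any two filters with invertible $C^{1,2}_{t,t}$ (Example~\ref{ex:linear}).

\subsection{Open questions}
\begin{enumerate}
\item \emph{Gaussian noise.} For additive standard Gaussian noise and equal weights, \eqref{eq:cond} reads $\kappa\le(60Kd)^{-1/2}$. We do not know whether, in this special class, the threshold for $\kappa$ must depend on $K$ or $d$.
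\item \emph{Beyond the threshold.} It is natural to ask whether non-uniqueness is exceptional among smooth kernels that violate \eqref{eq:cond}.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} sets up the dynamic program. Section~\ref{sec:onestep} solves a one-step problem whose cost is close to quadratic. Section~\ref{sec:key} contains the main estimate, which propagates this closeness backward in time. Theorems~\ref{thm:markov} and~\ref{thm:memory} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} treats autoregressive models and proves Theorem~\ref{thm:sharp}.

\section{Notation and preliminary results}\label{sec:prelim}

Superscripts index inputs, subscripts index time, and $|\cdot|$ is the Euclidean norm. For $z=(z^1,\dots,z^K)\in\R^{Kd}$ and $S\subseteq[K]=\{1,\dots,K\}$, let $z^S$ be the vector obtained by setting the blocks outside $S$ to zero. We write
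\[
\bar z:=\sum_kz^k,\qquad q(z):=\sum_{k<l}\ip{z^k}{z^l}.
\]
We use the standard fact that the value of a multi-marginal transport problem with a continuous cost of quadratic growth is continuous under $\mathcal W_2$-convergence of the marginals.

\begin{lemma}\label{lem:basic}
Under Assumption~\ref{ass}, the kernels $\mu_t^k(\cdot|x)$, $t\ge2$, are absolutely continuous and are $\mathcal W_2$-Lipschitz in $x$. At each time and for any pasts, the weights of the $K$ processes satisfy $\sum_k\E\ell_k^2\le B$. In particular $B\ge1$.
\end{lemma}

\begin{proof}
By (A2), the distributional gradient of the measure $\E[\ell^2;Z\in\cdot\,]$ is a finite measure. So this measure has a density, and it dominates the law of $Z$. Applying (A2) to cutoffs of $G(z)=z-\E Z$ gives $d\,\E\ell_k^2\le J^k_t\sigma^k_t$, and we sum over $k$. The Lipschitz property follows from (A1).
\end{proof}

\subsection{Multicausal transport and barycenters}
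A filtered process is an adapted square-integrable process together with its filtered probability space. A coupling of $K$ filtered processes is \emph{multicausal} if, for all $k$ and $t$, the $\sigma$-field $\mathcal F^k_T$ is conditionally independent of $\bigotimes_l\mathcal F^l_t$ given $\mathcal F^k_t$. For $K=2$ it is called \emph{bicausal}. The quantity $\AW_2^2(\bX,\bY)$ is the infimum of $\E|X-Y|^2$ over bicausal couplings, and $\FP_2$ is the set of filtered processes modulo $\AW_2=0$. We work with representatives on Polish path spaces, for which the infimum is attained \cite{BBP,AKP}.

Write $\widetilde X=\sum_k\lambda_kX^k$. A multicausal coupling of the inputs is \emph{optimal} if it minimizes
\begin{equation}\label{eq:mc}
\E\sum_k\lambda_k|X^k-\widetilde X|^2 .
\end{equation}
We use three facts from \cite{AKP}, which are also recalled in \cite[Section 2.2]{GMWW}.
\begin{enumerate}[label=(F\arabic*)]
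\item Optimal multicausal couplings exist, and the minimum of \eqref{eq:mc} equals \eqref{eq:bar}. Under each of them, $\widetilde X$ with the product filtration is a barycenter.
\item Bicausal couplings of $\bX^1,\dots,\bX^K$ with a process $\bY$ can be glued along $\bY$ so that the resulting coupling of the inputs is multicausal.
\item A coupling is multicausal if and only if, at each time, its conditional law given the joint past couples the transition kernels. For a continuous objective of quadratic growth, it is optimal if and only if these conditional laws almost surely solve the one-step problems of the dynamic program.
\end{enumerate}

\subsection{The Bellman functions}
From now on $\lambda_kX^k=L^kZ^k$, with $L^k$ the identity in the case of Theorem~\ref{thm:markov}. The processes $X^k$ and $Z^k$ generate the same filtration, so we may couple the $Z^k$ instead.

Minimizing \eqref{eq:mc} amounts to maximizing $\E\sum_{k<l}\ip{L^kZ^k}{L^lZ^l}$. Let $\mathsf m^l_t(x)$ be the mean of $\mu^l_t(\cdot|x)$. In each term involving two different times, we condition the later variable on the joint past. By (F3), the objective becomes $\E[\sum_tq(Z_t)+R_T(Z)]$, where
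\begin{equation}\label{eq:RT}
R_T(z):=\sum_t\sum_{k<l}\ip{z^k_t}{(C^{k,l}_{t,t}-I_d)z^l_t}
+\sum_{s<t}\sum_{k\ne l}\ip{z^k_s}{C^{k,l}_{s,t}\,\mathsf m^l_t(z^l_{1:t-1})}.
\end{equation}
In the case of Theorem~\ref{thm:markov}, $R_T=0$. For $t\ge2$ and a joint past $x\in(\R^{Kd})^{t-1}$, define
\begin{equation}\label{eq:bellman}
R_{t-1}(x):=\max_\pi\int\big[q(z)+R_t(x,z)\big]\,\pi(dz),
\end{equation}
where $\pi$ ranges over the couplings of $\mu^1_t(\cdot|x^1),\dots,\mu^K_t(\cdot|x^K)$. These are the one-step problems of (F3); for $t=1$ the marginals are the initial laws. By Lemma~\ref{lem:basic} and backward induction, each $R_t$ is continuous and has quadratic growth.

Terms of $R_t$ that involve only one input do not affect the optimizers. We therefore measure only the interaction between different inputs.

\begin{definition}[Interaction seminorms]
Let $R$ be a function on $(\R^{Kd})^t$ and let $s,s'\le t$. We let $[R]_{s,s'}\in[0,\infty]$ be the least constant such that
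\[
|R(x+h+h')-R(x+h)-R(x+h')+R(x)|\le[R]_{s,s'}|h||h'|
\]
for all $x$ and all $S\subseteq[K]$, whenever $h$ changes only the inputs in $S$ at time $s$, and $h'$ changes only the inputs in $S^c$ at time $s'$. For a function on $\R^{Kd}$ we write $[R]$.
\end{definition}

\section{The one-step problem}\label{sec:onestep}

In this section $c=q+R$, where $R:\R^{Kd}\to\R$ is continuous, has quadratic growth, and satisfies $[R]\le1/4$. For $S\subseteq[K]$ put
\[
D_S(z,z'):=c(z)+c(z')-c(z^S+z'^{S^c})-c(z'^S+z^{S^c}).
\]
With $w=z-z'$, the definition of $[R]$ gives
\begin{equation}\label{eq:DS}
D_S(z,z')\le\sum_{k\in S,\,l\notin S}\ip{w^k}{w^l}+\tfrac14|w^S||w^{S^c}|.
\end{equation}

\begin{lemma}\label{lem:swap}
For all $z,z'$ and $w=z-z'$,
\begin{equation}\label{eq:avg}
2^{-K}\sum_{S\subseteq[K]}D_S(z,z')\le\tfrac18\big(2|\bar w|^2-|w|^2\big).
\end{equation}
If $R$ is smooth, then at every point and for every $w$,
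\begin{equation}\label{eq:hess}
-\sum_{k\ne l}D^2c[w^k,w^l]\le\tfrac32|w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
An ordered pair $k\ne l$ satisfies $k\in S$, $l\notin S$ for one quarter of the sets $S$. Moreover $\sum_{k\ne l}\ip{w^k}{w^l}=|\bar w|^2-|w|^2$ and $|w^S||w^{S^c}|\le|w|^2/2$. Averaging \eqref{eq:DS} gives \eqref{eq:avg}. Averaging $|D^2R[w^S,w^{S^c}]|\le|w|^2/8$ in the same way gives $|\sum_{k\ne l}D^2R[w^k,w^l]|\le|w|^2/2$, and \eqref{eq:hess} follows.
\end{proof}

The cost $c$ need not be differentiable, so we replace the usual twist argument by a direct one.

\begin{lemma}\label{lem:monge}
Let $\pi$ maximize $\int c\,d\pi$ among the couplings of square-integrable laws $\mu^1,\dots,\mu^K$. Then
\begin{equation}\label{eq:minty}
|z-z'|\le\sqrt2\,|\bar z-\bar z'|\qquad\text{for all }z,z'\in\operatorname{supp}\pi .
\end{equation}
If $\mu^k$ is absolutely continuous, then $\pi$ is concentrated on a graph over $z^k$ and is the only maximizer.
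\end{lemma}

\begin{proof}
The support $\Gamma$ of an optimizer is $c$-monotone, that is, $D_S\ge0$ on $\Gamma\times\Gamma$ for every $S$ \cite[Proposition 2.3]{KP}. So \eqref{eq:minty} follows from \eqref{eq:avg}.

Write points as $(x,y)$ with $x=z^k$ and $y\in\R^{(K-1)d}$. Suppose that the fiber of $\Gamma$ over some point contains $y_0\ne y_0'$. By \eqref{eq:minty}, $\frac14|y_0-y_0'|<\frac12|\bar y_0-\bar y_0'|$. Hence there are a rational vector $p\ne0$ and rational balls $O\ni y_0$, $O'\ni y_0'$ such that
\[
|\bar y-\bar y'-p|+\tfrac14|y-y'|\le\tfrac12|p|\qquad\text{for all }y\in O,\ y'\in O'.
\]
For such a triple $(p,O,O')$, let $N$ be the set of $x$ whose fiber meets both $O$ and $O'$. Given $x,x'\in N$, choose $y\in O$ over $x$ and $y'\in O'$ over $x'$. Then \eqref{eq:DS} with $S=\{k\}$ yields
\[
0\le\ip{x-x'}{p}+\tfrac12|p||x-x'|.
\]
Exchanging $x$ and $x'$, we get $|\ip{x-x'}{p}|\le\frac12|p||x-x'|$. Thus $N$ lies in a Lipschitz graph over $p^\perp$ and is Lebesgue-null.

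There are countably many triples, so $\mu^k$-almost every fiber is a single point. The average of two maximizers is a maximizer and therefore also lies on a graph. This forces the two to coincide.
\end{proof}

\section{Propagation of the interaction bound}\label{sec:key}

Lemma~\ref{lem:monge} applies at time $t$ as soon as $[R_t]_{t,t}\le1/4$. The next result shows how this property passes from one time to the previous one.

\begin{proposition}[Main estimate]\label{prop:key}
Let Assumption~\ref{ass} hold and let $t\ge2$. Suppose that all interaction seminorms of $R_t$ are finite and that $[R_t]_{t,t}\le1/4$. Set $v_s:=\kappa_{t,s}+\sqrt K\,[R_t]_{s,t}$. Then
\[
[R_{t-1}]_{s,s'}\le[R_t]_{s,s'}+15\,B\,v_sv_{s'}\qquad\text{for all }s,s'<t .
\]
\end{proposition}

\begin{proof}
Fix $s,s'$, a set $S\subseteq[K]$, and a parallelogram of joint pasts with sides $h,h'$ as in the definition of $[\,\cdot\,]_{s,s'}$. All pasts below lie in this parallelogram. Abbreviate
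\[
R=R_t,\quad F=R_{t-1},\quad c(x,z)=q(z)+R(x,z),\quad\kappa_s=\kappa_{t,s},\quad m_s=[R]_{s,t}.
\]
Increasing them slightly, we may assume $\kappa_s,\kappa_{s'}>0$. It suffices to bound the mixed difference of $F$ from above, since replacing $(x,h)$ by $(x+h,-h)$ changes its sign.

\medskip
{\sc Step 1} (regularization). Let $U$ be an independent random vector with a smooth density $\varrho$ supported in the unit ball and with $I:=\E|\nabla\log\varrho(U)|^2<\infty$. Let $P_r$ be the projection onto the ball of radius $r$. In Assumption~\ref{ass}, replace $Z$ and $Z'$ by
\[
\widetilde Z=P_r(Z)+\eta U,\qquad\widetilde Z'=P_r(Z')+\eta U,
\]
and keep $\ell$. Then (A1) still holds, and $\sigma_t^k$ increases by at most $\eta$.

To check the second part of (A2), take a smooth cutoff $0\le\chi\le1$ that equals one on $\{|z|\le r/2\}$, vanishes on $\{|z|\ge r\}$, and has $|\nabla\chi|\le3/r$. For a smooth field $G$, split $\E[\ell^2\dv G(\widetilde Z)]$ according to $1=\chi(Z)+(1-\chi(Z))$. In the first part, condition on $U$ and apply (A2) to $\chi\,G(\cdot+\eta U)$. In the second part, integrate by parts in $U$. This gives
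\[
|\E[\ell^2\dv G(\widetilde Z)]|\le\Big(J^k_t+\frac3r\|\ell^2\|+\frac{\sqrt I}{\eta}\big\|\ell^2\mathbf 1_{|Z|>r/2}\big\|\Big)\|G(\widetilde Z)\| .
\]
Since $\E\ell^6$ and $\E|Z|^2$ are bounded on the parallelogram, the two extra terms vanish uniformly as $r\to\infty$.

As $r\to\infty$ and then $\eta\to0$, the new kernels converge in $\mathcal W_2$ to the old ones, and the new constant converges to $B$ from above. So it suffices to treat the new kernels for fixed $r$ and $\eta$; we drop the tildes. All variables now range over compact sets. Mollification does not increase the seminorms, so we may also assume that $R$ is smooth.

\medskip
{\sc Step 2} (the entropic problem). Let $\nu^k_x=\delta_{x^k}\otimes\mu^k_t(\cdot|x^k)$, a law for the path $p^k=(x^k,z^k)$ of input $k$. With $H$ the relative entropy, define
\[
F_\eps(x):=\max_\pi\Big\{\int c\,d\pi-\eps H\big(\pi\,\big|\,\textstyle\bigotimes_k\nu_x^k\big)\Big\},
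\]
where $\pi$ ranges over the couplings of the $\nu^k_x$. Then $F_\eps\to F$ as $\eps\to0$; see for instance \cite{NP}. Fix $\eps\le\eta^2/(4I)$.

For each $x$ there are smooth potentials $\varphi_k(p^k)$ such that, with $\psi=c-\sum_k\varphi_k$ and $\rho=e^{\psi/\eps}$,
\begin{equation}\label{eq:schr}
\int\rho\ d\textstyle\bigotimes_{l\ne k}\nu^l_x=1\qquad\text{for every }k\text{ and every path }p^k .
\end{equation}
The maximizer is $\rho\bigotimes_k\nu_x^k$, and $F_\eps(x)=\sum_k\int\varphi_k\,d\nu_x^k$. On compact sets, $\psi$ is bounded in $C^3$ uniformly in $x$. These facts are in \cite{CL} and \cite[Proposition 2.2]{CCL}.

Now fix a base point $x$. Consider small increments $a$ parallel to $h$ and $a'$ parallel to $h'$, of lengths $\tau$ and $\tau'$. Each input is moved by at most one of them; let $a^k$ be the resulting displacement of the past of input $k$. Put $(\kappa^k,m^k)=(\kappa_s,m_s)$ for $k\in S$, and $(\kappa^k,m^k)=(\kappa_{s'},m_{s'})$ for $k\notin S$.

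Step 1 provides a tuple $\omega^k=(z^k,\ell_k,U^k,\Delta^k)$ such that
\[
z^k\sim\mu^k_t(\cdot|x^k),\qquad z^k+\Delta^k\sim\mu^k_t(\cdot|x^k+a^k),\qquad|\Delta^k|\le\ell_k\kappa^k|a^k|,
\]
and $U^k$ is independent of $(z^k-\eta U^k,\Delta^k)$. The displacement of the whole path $p^k$ is $\hD^k=(a^k,\Delta^k)$. By Lemma~\ref{lem:basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Delta}
\sum_{k\in S}\|\Delta^k\|\le\sqrt B\,\kappa_s\tau,\qquad\sum_{k\notin S}\|\Delta^k\|\le\sqrt B\,\kappa_{s'}\tau' .
\end{equation}
Let the $\omega^k$ be independent under $\bP^\otimes$, and put $\bP=\rho(p)\,\bP^\otimes$. By \eqref{eq:schr}, each $\omega^k$ has the same law under both measures. Under $\bP$, the conditional law of $z$ given $\omega^k$ depends only on $z^k$. From now on $\E$ and $\|\cdot\|$ refer to $\bP$.

\medskip
{\sc Step 3} (second-order expansion). Put $u_k=D\psi(p)[\hD^k]$. Differentiating \eqref{eq:schr} once and twice gives
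\begin{equation}\label{eq:diff}
\E[u_k\mid\omega^k]=0,\qquad\E\big[D^2\psi[\hD^k,\hD^k]+u_k^2/\eps\ \big|\ \omega^k\big]=0 .
\end{equation}
For $k\ne l$, the potentials do not contribute to the mixed derivative, so
\begin{equation}\label{eq:cross}
\eps\,\E^\otimes D^2\rho[\hD^k,\hD^l]=\E\big[D^2c[\hD^k,\hD^l]+u_ku_l/\eps\big].
\end{equation}
Let $\Lambda_k=\E[\varphi_k(p^k+\hD^k)-\varphi_k(p^k)]$. We write $\mathcal E$ for any error bounded by a constant times $\tau^3+\tau'^3$, where the constant does not depend on $x$.

For an upper bound we keep the potentials of $x$. The Gibbs variational inequality, followed by $\log y\le y-1$ and Taylor's formula, gives
\begin{align*}
F_\eps(x+a+a')-F_\eps(x)&\le\sum_k\Lambda_k+\eps\log\E^\otimes\rho(p+\hD)\\
&\le\sum_k\Lambda_k+\sum_{k<l}\E\big[D^2c[\hD^k,\hD^l]+u_ku_l/\eps\big]+\mathcal E .
\end{align*}
Here the first-order and the diagonal second-order terms vanish by \eqref{eq:diff}.

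For a lower bound we move the optimal plan of $x$. The law of $p+\hD^S$ under $\bP$ couples the marginals at $x+a$, and its law under $\bP^\otimes$ is their product. Relative entropy does not increase under a map, so by \eqref{eq:diff}
\begin{align*}
F_\eps(x+a)-F_\eps(x)&\ge\E\big[c(p+\hD^S)-c(p)\big]\\
&=\sum_{k\in S}\Lambda_k+\sum_{\substack{k<l\\k,l\in S}}\E D^2c[\hD^k,\hD^l]-\sum_{k\in S}\frac{\|u_k\|^2}{2\eps}+\mathcal E .
\end{align*}
The same holds for $x+a'$, with $S^c$ in place of $S$. Subtracting both lower bounds from the upper bound, we obtain
\begin{multline}\label{eq:sandwich}
F_\eps(x+a+a')-F_\eps(x+a)-F_\eps(x+a')+F_\eps(x)\\
\le\E D^2c[\hD^S,\hD^{S^c}]+\frac1{2\eps}\Big\|\sum_ku_k\Big\|^2+\mathcal E .
\end{multline}
It remains to bound the right-hand side independently of $\eps$.

\medskip
{\sc Step 4} (conditional variances are of order $\eps$). Fix $k$. Given $z^k$, let $z$ and $z'$ be independent samples from the conditional law of the entropic plan. Put $w=z-z'$, so that $w^k=0$, and set $\Theta_k(z^k)=\E[|\bar w|^2\mid z^k]$. We claim that
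\begin{equation}\label{eq:var}
\E[|w|^2\mid z^k]\le2\Theta_k,\qquad\E[\ell_k^2\,\Theta_k]\le4\eps B .
\end{equation}

The pair $(z,z')$ has density $\rho(x,z)\rho(x,z')$ with respect to a product measure. For any $S'\subseteq[K]$, this product measure is invariant under exchanging the $S'$-blocks of $z$ and $z'$. The logarithm of the ratio of the densities before and after the exchange is $D_{S'}(z,z')/\eps$, computed for the cost $c(x,\cdot)$, because the potentials cancel. Hence $\E[D_{S'}\mid z^k]/\eps$ is a relative entropy and is nonnegative. The first inequality in \eqref{eq:var} now follows from \eqref{eq:avg}.

Since $[R]_{t,t}\le1/4$, we have
\begin{equation}\label{eq:grad}
\nabla_{z^k}c(x,z)-\nabla_{z^k}c(x,z')=\bar w+e,\qquad\E[|e|^2\mid z^k]\le\tfrac1{16}\E[|w|^2\mid z^k]\le\tfrac14\Theta_k .
\end{equation}
Consider the smooth field $G(z^k)=\E[\sum_{l\ne k}(z^l-\E z^l)\mid z^k]$. By Jensen's inequality, $\|G(z^k)\|\le\sum_l\sigma^l_t$. Differentiating the conditional density $\rho$ expresses $\dv G$ as a conditional covariance, and \eqref{eq:grad} gives
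\[
\dv G=\frac1\eps\operatorname{tr}\operatorname{Cov}\big(\nabla_{z^k}c,\ \bar z\mid z^k\big)=\frac1{2\eps}\E\big[\ip{\bar w+e}{\bar w}\mid z^k\big]\ge\frac{\Theta_k}{4\eps}.
\]
Multiplying by $\ell_k^2$ and applying (A2) proves the second inequality in \eqref{eq:var}.

\medskip
{\sc Step 5} (the quadratic term). Split $u_k=\alpha_k+\beta_k$, where $\alpha_k=D\psi[a^k]$ comes from the past and $\beta_k=D\psi[\Delta^k]$ from the present. By \eqref{eq:schr}, both are centered given $\omega^k$, and the derivatives of $\varphi_k$ are constant given $\omega^k$. We compute conditional variances with the two samples of Step 4. We have $|DR(x,z)[a^k]-DR(x,z')[a^k]|\le m^k|a^k||w|$, so \eqref{eq:var} and \eqref{eq:grad} give
\[
\|\alpha_k\|^2\le(m^k)^2|a^k|^2\,\E\Theta_k\le4\eps B(m^k)^2|a^k|^2,
\]
\[
\|\beta_k\|^2\le\tfrac98(\kappa^k)^2|a^k|^2\,\E[\ell_k^2\Theta_k]\le\tfrac92\eps B(\kappa^k)^2|a^k|^2 .
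\]
In particular $\|\sum_k\alpha_k\|\le2\sqrt{\eps BK}\,(m_s\tau+m_{s'}\tau')$.

For the $\beta_k$ we use the smoothing of Step 1 to avoid a factor $K$. For $k\ne l$, integration by parts in $U^k$ and $U^l$ gives
\begin{align*}
\big|\E^\otimes D^2\rho[\Delta^k,\Delta^l]\big|&=\eta^{-2}\big|\E\big[\ip{\Delta^k}{\nabla\log\varrho(U^k)}\ip{\Delta^l}{\nabla\log\varrho(U^l)}\big]\big|\\
&\le\eta^{-2}I\,\|\Delta^k\|\|\Delta^l\| .
\end{align*}
Identity \eqref{eq:cross} also holds with $(\Delta,\beta)$ in place of $(\hD,u)$. Together with \eqref{eq:hess}, \eqref{eq:Delta} and $\eps I/\eta^2\le1/4$, it yields
\begin{align*}
\frac1\eps\Big\|\sum_k\beta_k\Big\|^2&\le\frac1\eps\sum_k\|\beta_k\|^2+\frac32\sum_k\|\Delta^k\|^2+\frac14\Big(\sum_k\|\Delta^k\|\Big)^2\\
&\le\frac{25}4B(\kappa_s\tau+\kappa_{s'}\tau')^2 .
\end{align*}
By the triangle inequality,
\begin{equation}\label{eq:quad}
\frac1{2\eps}\Big\|\sum_ku_k\Big\|^2\le\frac{25}8B(v_s\tau+v_{s'}\tau')^2 .
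\end{equation}

\medskip
{\sc Step 6} (conclusion). Separating past and present directions, we see that $D^2c[\hD^S,\hD^{S^c}]$ is at most
\[
[R]_{s,s'}\tau\tau'+m_s\tau|\Delta^{S^c}|+m_{s'}\tau'|\Delta^S|+\tfrac14|\Delta^S||\Delta^{S^c}|+\sum_{k\in S,\,l\notin S}|\Delta^k||\Delta^l| .
\]
By \eqref{eq:Delta} and $B\ge1$, its expectation is at most $([R]_{s,s'}+\frac54Bv_sv_{s'})\tau\tau'$.

Cut the original parallelogram into $n\times n'$ cells, so that $\tau=|h|/n$ and $\tau'=|h'|/n'$. The mixed differences of the cells add up to that of the parallelogram. Apply \eqref{eq:sandwich} and \eqref{eq:quad} to each cell, and let $n,n'\to\infty$ with $v_s\tau/(v_{s'}\tau')\to1$. The total error $nn'\mathcal E$ tends to zero. Hence the mixed difference of $F_\eps$ is at most
\[
\Big([R]_{s,s'}+\big(\tfrac54+\tfrac{25}2\big)Bv_sv_{s'}\Big)|h||h'| .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

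\section{The adapted barycenter}\label{sec:proofs}

\subsection{Bounds uniform in the horizon}

\begin{lemma}\label{lem:uniform}
Under the hypotheses of Theorem~\ref{thm:markov} or of Theorem~\ref{thm:memory}, we have $[R_t]_{t,t}\le1/4$ for all $t$.
\end{lemma}

\begin{proof}
In the case of Theorem~\ref{thm:markov}, $R_T=0$ and each $R_t$ depends only on the state at time $t$. Thus $[R_t]_{s,s'}=0$ unless $s=s'=t$. If $[R_t]_{t,t}\le1/4$, Proposition~\ref{prop:key} gives $[R_{t-1}]_{t-1,t-1}\le15B\kappa^2\le1/4$. The claim follows by backward induction.

In the case of Theorem~\ref{thm:memory}, let $\mathcal K=(\kappa_{t,s})$ and $\mathcal C=(\|C_{s,t}\|_\op\mathbf 1_{s<t})$. By (A1) and Lemma~\ref{lem:basic}, $\mathsf m^l_t$ is $\sqrt B\kappa_{t,s}$-Lipschitz in its $s$-th variable. So \eqref{eq:RT} shows that $[R_T]_{s,s'}\le M^{(T)}_{s,s'}$, where
\[
M^{(T)}:=\delta I_T+\sqrt B\,\big(\mathcal C\mathcal K+(\mathcal C\mathcal K)^\intercal\big).
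\]
Put $\theta=\delta+\kappa+2\sqrt Bg\kappa$. Then $\kappa+\|M^{(T)}\|_\op\le\theta$ and $60KB\theta\le1$.

Start from $V^{(T)}=0$. For $t=T,\dots,2$, obtain $V^{(t-1)}$ from $V^{(t)}$ by filling row $t$ with the entries $\kappa_{t,s}+\sqrt KM^{(t)}_{s,t}$, $s<t$, and set
\[
M^{(t-1)}:=M^{(T)}+15B\,(V^{(t-1)})^\intercal V^{(t-1)} .
\]
The matrices $M^{(t)}$ are symmetric, have nonnegative entries, and increase entrywise as $t$ decreases. Hence $0\le V^{(t-1)}\le\mathcal K+\sqrt KM^{(t)}$ entrywise, and
\[
\|V^{(t-1)}\|_\op\le\sqrt K\,\theta+15B\sqrt K\,\|V^{(t)}\|_\op^2 .
\]
By induction, $\|V^{(t)}\|_\op\le2\sqrt K\theta$ for all $t$. It follows that
\[
\|M^{(t)}\|_\op\le\theta+60KB\theta^2\le2\theta\le\tfrac14 .
\]
The matrix $M^{(t-1)}-M^{(t)}$ is $15B$ times the outer product of the new row with itself. So Proposition~\ref{prop:key} and backward induction give $[R_t]_{s,s'}\le M^{(t)}_{s,s'}$ for all $s,s'\le t$.
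\end{proof}

\subsection{Uniqueness and triangular structure}

\begin{proof}[Proof of Theorems~\ref{thm:markov} and~\ref{thm:memory}]
{\sc Step 1} (the coupling). By Lemma~\ref{lem:uniform}, Lemma~\ref{lem:monge} applies to every one-step problem, whatever the past. The first marginal is always absolutely continuous, so each of these problems has a unique solution. By (F1) and (F3), there is exactly one optimal multicausal coupling $\pi^\star$.

Under $\pi^\star$, the conditional law of $Z_t$ given $(Z_{1:t-1},Z^1_t)$ is a point mass. By induction, $Z_{1:t}$ is almost surely a Borel function of $Z^1_{1:t}$. By Lemma~\ref{lem:basic}, the same argument applies to any input with absolutely continuous initial law. In particular, $\widetilde X=\Psi(X^1)$ for a triangular map $\Psi$.

\medskip
{\sc Step 2} (the barycenter). We follow the gluing argument in the proof of \cite[Theorem 3.6]{GMWW}. Let $\bY$ be any barycenter. Choose optimal bicausal couplings of $\bY$ with the inputs and glue them as in (F2). Then
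\[
\E\sum_k\lambda_k|X^k-Y|^2=\E\sum_k\lambda_k|X^k-\widetilde X|^2+\E|Y-\widetilde X|^2 .
\]
By (F1), the left-hand side is the minimum of \eqref{eq:mc}. So the inputs are coupled by $\pi^\star$, and $Y=\widetilde X=\Psi(X^1)$. The chosen coupling of $\bX^1$ and $\bY$ is therefore a bicausal coupling of zero cost between $\bY$ and the process $\Psi(X^1)$ on the filtered space of $\bX^1$. The latter does not depend on $\bY$. This proves (i).

\medskip
{\sc Step 3} (structure). Suppose that the diagonal blocks $L^k_{t,t}$ do not depend on $k$. Under $\pi^\star$, put $Y=\widetilde X$. Then $Y_t$ is the sum of $L^1_{t,t}\bar Z_t$ and a function of $Z_{1:t-1}$. By \eqref{eq:minty}, given the past, $Z_t$ is a $\sqrt2$-Lipschitz function of $\bar Z_t$. By induction, $Y$ generates the product filtration up to null sets. So $Y$ with its natural filtration is the barycenter, and $X^k=\Phi^k(Y)$ with $\Phi^k$ triangular. Any optimal bicausal coupling of $Y$ and $X^k$ can be used in Step 2, and hence equals the law of $(Y,X^k)$ under $\pi^\star$.

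Condition on the past, and write $Z^k_t=f(\bar Z_t)$ with $f$ a $\sqrt2$-Lipschitz map. For a compact set $N$ we have
\[
\bP(\bar Z_t\in N)\le\bP(Z^k_t\in f(N)),\qquad\operatorname{Leb}(f(N))\le2^{d/2}\operatorname{Leb}(N).
\]
Taking $k=1$ shows that every conditional law of $Y_t$ is absolutely continuous, and hence so is the law of $Y$. This proves (ii). When $Z^k=\lambda_kX^k$ we have $Y_t=\bar Z_t$, and the same Lipschitz and volume bounds give (iii).
\end{proof}

\section{Example: Autoregressive processes}\label{sec:ex}

\begin{example}[Nonlinear drift and volatility]
Take equal weights. Since $B$ is invariant under a common rescaling, we may check Assumption~\ref{ass} on the $X^k$. Let $X^1_1$ be absolutely continuous and let
\[
X^k_t=f_k(X^k_{t-1})+\xi^k_t ,
\]
where $f_k$ is $\kappa$-Lipschitz and the independent noise has Fisher information $I_k$ and total variance $\sigma_k^2$. Using the same noise for both pasts gives (A1) with $\ell=1$. Theorem~\ref{thm:markov} therefore applies, for every $T$, whenever
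\[
60\,\kappa^2\,\max_k\sqrt{I_k}\ \sum_k\sigma_k\le1 .
\]
No smoothness or monotonicity of $f_k$ is needed, and no log-concavity of the noise.

More generally, let $X^k_t=f_k(X^k_{t-1})+\Sigma_k(X^k_{t-1})\xi_t$, where $\Sigma_k$ and $\Sigma_k^{-1}$ are bounded, and $\xi$ has a smooth density $\gamma$ and six moments. Take $\ell^2=1+|\xi|^2$. Then (A1) holds with $\kappa^2=\max_k(\operatorname{Lip}(f_k)^2+\operatorname{Lip}(\Sigma_k)^2)$. Integration by parts in $\xi$ gives (A2) with
\begin{equation}\label{eq:J}
J^k=\sup_x\|\Sigma_k(x)^{-1}\|_\op\ \big\|\nabla(\ell^2\gamma)/\gamma\big\| ,
\end{equation}
provided this is finite.
\end{example}

\begin{example}[Strong linear dependence]\label{ex:linear}
Suppose that $X^k=L\zeta^k$ for a common invertible block lower triangular $L$. With $N_t=(L_{\cdot,t}^\intercal L_{\cdot,t})^{1/2}$, take $L^k_{\cdot,t}=L_{\cdot,t}N_t^{-1}$ and $Z^k_t=\lambda_kN_t\zeta^k_t$. Then $\delta=0$ and the diagonal blocks agree. So Theorem~\ref{thm:memory} gives (i) and (ii) when the innovations $\zeta^k$ are sufficiently weakly dependent. For a stable vector autoregression, $\|C_{s,t}\|_\op$ decays geometrically in $t-s$, so $g$ is bounded uniformly in $T$.

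For $K=2$ and two different filters with $C^{1,2}_{t,t}$ invertible, multiply $L^2_{\cdot,t}$ on the right by $(C^{1,2}_{t,t})^{-1}$ and transform $Z^2_t$ accordingly. Again $\delta=0$. Invertibility cannot be dropped, even for independent Gaussian innovations \cite[Example 3.7]{GMWW}.
\end{example}

We finish with the counterexample. Its two transition kernels are concentrated near a line and near an almost orthogonal plane. A small tilt of either one then changes the optimal coupling a great deal.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write points of $\R^3$ as $x=(x',x_3)$ with $x'\in\R^2$. Let $P$ be the projection onto the unit disc, let $b=\kappa^2/4$, and let $\xi$ be standard Gaussian in $\R^3$. Given $X^k_1=x$, let $X^k_2$ have the law of $\Sigma_k(x)\xi$, where
\[
\Sigma_1(x)=\begin{pmatrix}bI_2&\kappa P(x')\\0&1\end{pmatrix},\qquad
\Sigma_2(x)=\begin{pmatrix}I_2&0\\-\kappa P(x')^\intercal&b\end{pmatrix}.
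\]
Condition (A1) holds with constant $\kappa$ and $\ell^2=1+|\xi|^2$. We have $\|\Sigma_k^{-1}\|_\op^2\le1+2/b^2\le(3/(2b))^2$, and the last factor in \eqref{eq:J} is $\|(1-|\xi|^2)\xi\|=\sqrt{78}<9$. We can take $\sigma^1_2=\sigma^2_2=7/4$. Hence $B\le189/(4b)$, that is, $\kappa^2B\le189$.

The maximal covariance of the Gaussian vectors $\Sigma_1(x)\xi$ and $\Sigma_2(y)\xi$ over all couplings is the nuclear norm of $\Sigma_1(x)^\intercal\Sigma_2(y)$. For $|x'|,|y'|\le1$ it equals
\[
\left\|\begin{pmatrix}bI_2&0\\\kappa(x'-y')^\intercal&b\end{pmatrix}\right\|_*=b+\sqrt{4b^2+\kappa^2|x'-y'|^2}.
\]
So, for initial laws supported in the unit ball, the first step of the dynamic program maximizes the expectation of
\[
-\tfrac12|x-y|^2+\sqrt{4b^2+\kappa^2|x'-y'|^2}.
\]
This expression is concave in $|x'-y'|^2$. It is maximal exactly when $x_3=y_3$ and $|x'-y'|^2=3\kappa^2/4$.

Let $r=\sqrt{3/8}\,\kappa$, and let $W$ have a smooth density supported in the ball of radius $r/2$. Let $\epsilon_1,\epsilon_2$ be uniform random signs, jointly independent of $W$, and put
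\[
X^1_1=W+r\epsilon_1e_1,\qquad X^2_1=W+r\epsilon_2e_2 .
\]
The two initial laws are smooth, are supported in the unit ball, and do not depend on the correlation of the signs. For every value of this correlation, the pair $(X_1^1,X_1^2)$ attains the pointwise maximum above. By (F3) it extends to an optimal coupling, and by (F1) this gives a barycenter with
\[
Y_1=W+\tfrac r2(\epsilon_1e_1+\epsilon_2e_2).
\]
The covariance matrix of $Y_1$ determines $\E[\epsilon_1\epsilon_2]\in[-1,1]$, so these barycenters have distinct laws.
\end{proof}

\section{Conclusion}
For Markov inputs, the conclusions of the Brenier and Agueh--Carlier theorems hold in adapted Wasserstein space when $\kappa^2B$ is below a universal constant, and they can fail when it is above another. Below the threshold, the barycenter needs no enlarged filtration, and each input can be recovered from it without looking into the future. The same one-step estimate gives uniqueness near regular linear models with arbitrary memory. This answers the first open question of \cite{GMWW} in these regimes. We have not optimized the numerical constants, and we do not treat continuous time.

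\end{document}
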